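\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ts}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\tv}{\mathbb{TV}}
\newcommand{\pim}{\pi^\circ}
\newcommand{\bpim}{\bar\pi^\circ}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ex*}{Example}

\title{Exceptional Toric Systems and the Hexagon of $(-1)$-Classes}
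\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hochenegger and Ilten proved that every exceptional toric system on a toric
surface of Picard rank 3 or 4 comes from a Hirzebruch surface by augmentation.
We give a short proof which needs neither degenerations nor a list of the
surfaces, and which applies to all rational surfaces of these ranks. We also
give condensed proofs of their two theorems on homogeneous degenerations of
toric systems.
\end{abstract}

\maketitle

\section*{Introduction}

L.~Hille and M.~Perling \cite{HP11} encode an exceptional sequence of line
bundles of maximal length on a rational surface by the cycle of its successive
differences, called a \emph{toric system}. Their process of \emph{augmentation}
carries a toric system to a blowup by inserting the exceptional curve into the
cycle. A system obtained in this way from an exceptional one on a Hirzebruch
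surface is called \emph{constructible}. To undo an augmentation, one has to find
a $(-1)$-curve among the entries, and there need not be one.

\begin{ex*}
Blow up three collinear points of $\PP^2$. Let $H$ be the class of a line, $E_i$
the exceptional curves, and $C=H-E_1-E_2-E_3$ the line through the three points.
In the toric system
\[
(-C,\ C+E_3,\ E_2-E_3,\ H-E_2,\ H-E_1,\ C+E_1),
\]
both entries of square $-1$ are reducible. This system is not exceptional,
because the negative of its first entry is effective.
\end{ex*}

We will see that in Picard rank $4$ this is the only kind of failure: if no entry
is a $(-1)$-curve, then an entry or a sum of two consecutive entries is the
negative of an effective class. In rank $3$ there is no failure at all. This
gives our principal result.

\begin{mainthm}\label{main:A}
Let $X$ be a smooth projective rational surface of Picard rank $3$ or $4$. The
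exceptional toric systems on $X$ are precisely the constructible ones.
Consequently, every exceptional sequence of $\rk K_0(X)$ line bundles on $X$ is
full.
\end{mainthm}

For toric $X$ this is due to A.~Hochenegger and N.~Ilten
\cite[Main Theorem 3]{HI13a}, who also show that the first assertion fails in
rank $5$. They list the toric surfaces of rank $3$ and $4$, deform them to del
Pezzo surfaces, and follow the toric systems through the deformations. Several
deformations require separate computations, some of which are left to the thesis
\cite{Hoc11}. We replace all of this by one observation on effective differences
of $(-1)$-classes, Lemma~\ref{lem:triangle}.

The search for a $(-1)$-curve among the entries is a known strategy. A.~Elagin
and V.~Lunts \cite{EL16} treat del Pezzo surfaces, where every $(-1)$-class is a
curve. Elagin, J.~Xu and S.~Zhang \cite{EXZ17,EXZ21} treat systems with all
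$A_i^2\geq-2$, and also systems with one smaller square on weak del Pezzo
surfaces of degree at least $3$. In both cases they allow the line bundles to be
reordered. The alternative between a $(-1)$-curve and an anti-effective sum of
consecutive entries appears in \cite{EXZ17}, where it is checked type by type,
partly by computer. Here the rank is small, but the surface and the squares
$A_i^2$ are otherwise arbitrary, and no reordering is needed.

The other two main theorems of \cite{HI13a} concern the degenerations themselves.
They play no part in our proof of Main Theorem~\ref{main:A}, but we prove them as
well. A homogeneous deformation $\pi$ with general fiber $\cX_s$ and special
fiber $\cX_0$ induces an isomorphism $\bpim\colon\Pic(\cX_s)\to\Pic(\cX_0)$, and
a toric system $\Ts$ determines a toric surface $\tv(\Ts)$.

\begin{mainthm}[{\cite[Main Theorem 1]{HI13a}}]\label{main:B}
Any two smooth complete rational $\CC^*$-surfaces of the same Picard rank
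$\rho>2$ are joined by a chain of homogeneous deformations and degenerations.
Along this chain, the images of a toric system $\Ts$ are toric systems with
associated surface $\tv(\Ts)$.
\end{mainthm}

\begin{mainthm}[{\cite[Main Theorem 2]{HI13a}}]\label{main:C}
A constructible toric system $\Ts$ on the general fiber of a homogeneous
deformation $\pi$ is compatible with $\pi$ exactly when $\bpim(\Ts)$ is
constructible. In that case $\bpim(\Ts)$ is exceptional and full.
\end{mainthm}

For Main Theorem~\ref{main:B} we keep one type of degeneration from
\cite{HI13a}. A different induction removes the need for their deformations with
toric general fiber and for blowups of families. For Main Theorem~\ref{main:C},
which is largely formal, we only shorten their argument and claim no new idea.

Section~\ref{sec:ts} recalls toric systems, and Section~\ref{sec:constr} proves
Main Theorem~\ref{main:A}; a reader interested only in that result may stop
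there. Section~\ref{sec:cstar} recalls $\CC^*$-surfaces and their deformations.
Main Theorems~\ref{main:B} and~\ref{main:C} are proved in Section~\ref{sec:deg}.

\section{Toric Systems and Augmentation}\label{sec:ts}

This section collects the background from \cite{HP11}; see also
\cite[Section 2]{EL16}. All surfaces are smooth, projective and rational over
$\CC$, and $\F_r$ denotes the $r$-th Hirzebruch surface.

\subsection{Basics}

\begin{definition}
Let $X$ have Picard rank $n-2\geq2$. A \emph{toric system} on $X$ is a tuple
$\Ts=(A_1,\ldots,A_n)$ in $\Pic(X)$, indexed modulo $n$, with $A_i.A_{i+1}=1$,
with $A_i.A_j=0$ for $j\neq i,i\pm1$, and with $\sum A_i=-K_X$. It is
\emph{exceptional}, respectively \emph{full}, if the sequence
\[
\big(\CO,\ \CO(A_1),\ \CO(A_1+A_2),\ \ldots,\ \CO(A_1+\cdots+A_{n-1})\big)
\]
is exceptional, respectively exceptional and generates $D^b(X)$.
\end{definition}

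Up to a twist, every exceptional sequence of $n=\rk K_0(X)$ line bundles has this
form \cite[Lemma 3.3]{HP11}. A \emph{segment} of $\Ts$ is a sum of at least one
and at most $n-1$ cyclically consecutive entries. Exceptionality says that
$H^\bullet(X,\CO(-S))=0$ for the segments $S$ omitting $A_n$. Serre duality
exchanges a segment with its complement, so
\begin{equation}\label{eq:exc}
\Ts\text{ is exceptional}\iff H^\bullet(X,\CO(-S))=0\text{ for every segment }S.
\end{equation}
Exceptionality and fullness are invariant under rotation and reflection of the
indices, and we regard toric systems up to these operations. We use two results
of Hille and Perling.

\begin{theorem}[{\cite[Propositions 2.7 and 5.2]{HP11}}]\label{thm:HP}
\leavevmode
\begin{enumerate}
\item For every toric system $\Ts$ there is a smooth complete toric surface
$\tv(\Ts)$ whose cyclically ordered invariant curves $D_1,\ldots,D_n$ satisfy
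$D_i^2=A_i^2$. It is determined by these numbers.
\item Exceptional toric systems on Hirzebruch surfaces are full.
\end{enumerate}
\end{theorem}

The classes $D_1,\ldots,D_{n-2}$ are a basis of the unimodular lattice
$\Pic(\tv(\Ts))$. Since $A_i.A_j=D_i.D_j$ for all $i,j$, the classes
$A_1,\ldots,A_{n-2}$ are a basis of $\Pic(X)$, and we obtain an isometry
\begin{equation}\label{eq:iso}
\Pic(\tv(\Ts))\xrightarrow{\ \sim\ }\Pic(X),\qquad D_i\mapsto A_i\quad(1\leq i\leq n).
\end{equation}
It preserves the canonical class, because $\sum D_i$ is anticanonical.

\subsection{Augmentation}

\begin{definition}
Let $X\to X'$ be the blowup of a point, with exceptional curve $E$, and identify
$\Pic(X')$ with $E^\perp\subset\Pic(X)$. The \emph{augmentations} of a toric
system $\Bs=(B_1,\ldots,B_m)$ on $X'$ are the toric systems
\[
\Aug_i\Bs=(B_1,\ldots,B_i-E,\ E,\ B_{i+1}-E,\ldots,B_m)
\]
on $X$. A toric system is \emph{constructible} if it results from an exceptional
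toric system on a Hirzebruch surface by zero or more augmentations.
\end{definition}

Under the blowup of a torus fixed point, the cycle of invariant curves of a toric
surface changes by an augmentation. The next lemma is standard, compare
\cite[Proposition 5.5]{HP11}; we include the argument as given in \cite{EL16}.

\begin{lemma}\label{lem:aug}
A toric system with a $(-1)$-curve $E$ among its entries is an augmentation with
respect to the contraction of $E$. The system $\Aug_i\Bs$ is exceptional if and
only if $\Bs$ is. Constructible toric systems are exceptional and full.
\end{lemma}

\begin{proof}
Deleting $E$ and adding it to both neighbors gives a toric system in $E^\perp$,
which proves the first claim. Now rotate the augmentation into the form
$(E,B_1-E,B_2,\ldots,B_m-E)$. Its segments omitting the last entry are $E$, all
segments $S$ of $\Bs$ omitting $B_m$, and some of the classes $S-E$. The sheaves
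$\CO(-E)$ and $\CO_E(-1)$ have no cohomology, and the latter fact gives
\[
H^\bullet(X,\CO(E-S))=H^\bullet(X,\CO(-S))=H^\bullet(X',\CO(-S)).
\]
This proves the second claim. The sequence of the augmented system consists of
$\CO(E)$ and the pullback of the sequence of $\Bs$. If $\Bs$ is full, it thus
generates $\CO_E(-1)$ and the pullback of $D^b(X')$, and hence $D^b(X)$ by
Orlov's blowup formula \cite{Orl92}. Theorem~\ref{thm:HP}(2) now gives the last
claim.
\end{proof}

\section{Constructibility in Picard Ranks 3 and 4}\label{sec:constr}

We first list the $(-1)$-classes and locate the $(-1)$-curves among them. We then
compare the lists for $X$ and for $\tv(\Ts)$ by means of \eqref{eq:iso}.

\subsection{The Hexagon}\label{sec:hex}

Let $Z$ be a surface of Picard rank $3$ or $4$. It is obtained from a Hirzebruch
surface by one or two blowups. A one-point blowup of $\F_r$ also contracts to
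$\F_{r+1}$ or $\F_{r-1}$, so we can choose a birational morphism
$Z\to\F_{2k}$ to an \emph{even} Hirzebruch surface. Let $F$ be the fiber class,
and define $G$ by requiring that $G-kF$ be the class of a section of square
$-2k$. Let $R_1,R_2$ be the total transforms of the exceptional curves of the
first and second blowup, where $R_2$ is omitted in rank $3$. Then
\[
F^2=G^2=0,\qquad F.G=1,\qquad -K_Z=2F+2G-R_1-R_2.
\]
We call $(F,G,R_1,R_2)$ the \emph{basis attached to} $Z\to\F_{2k}$. A
\emph{$(-1)$-class} is a class $D$ with $D^2=K_Z.D=-1$. The following list is
classical.

\begin{lemma}\label{lem:list}
The $(-1)$-classes on $Z$ are $R_i$, $F-R_i$ and $G-R_i$. All of them are
effective.
\end{lemma}

\begin{proof}
For $D=xF+yG-aR_1-bR_2$ and $t=x+y$, the conditions read $a+b=2t-1$ and
$a^2+b^2=2xy+1$. Hence $a-b$ is odd and
\[
(x-y)^2+(a-b)^2=1+4t-3t^2.
\]
So either $t=0$, $x=y=0$ and $\{a,b\}=\{-1,0\}$, or $t=1$ and
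$\{x,y\}=\{a,b\}=\{0,1\}$. The classes $R_i$ and $F-R_i$ are clearly effective.
So is $G-R_i$, because $G$ is the second ruling if $k=0$, and $G-F$ is effective
if $k>0$.
\end{proof}

Distinct $(-1)$-classes have product $0$ or $1$. Join them by an edge if the
product is $1$. In rank $3$ the resulting graph is the chain
$F-R_1,\ R_1,\ G-R_1$. In rank $4$ it is the hexagon with consecutive vertices
\[
R_1,\quad F-R_1,\quad G-R_2,\quad R_2,\quad F-R_2,\quad G-R_1.
\]
We write $R^*$ for the vertex opposite to $R$. Taking every second vertex splits
the hexagon into two \emph{triangles},
\[
\{R_1,\ F-R_2,\ G-R_2\}\qquad\text{and}\qquad\{R_2,\ F-R_1,\ G-R_1\}.
\]
These notions depend only on the intersection form and the canonical class.

For classes on a surface $X$, write $D\leq D'$ if $D'-D$ is effective or zero.
This is a partial order on $\Pic(X)$.

\begin{lemma}\label{lem:triangle}
Let $X$ have Picard rank $4$, and let $R$ be a $(-1)$-class with $R^*\not\leq R$.
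Then the triangle of $R$ contains a $(-1)$-curve $E$ with $E\leq R$.
\end{lemma}

\begin{proof}
Let $(P,Q,E_1,E_2)$ be the basis attached to some $X\to\F_{2m}$. If $R$ lies in
the triangle of $E_1$, then $E_1-E_2=R-R^*$ is not effective. The second center
then does not lie on the first exceptional curve, and we can interchange the
blowups. So we may assume $R\in\{E_2,\ P-E_1,\ Q-E_1\}$.

The class $E_2$ is a $(-1)$-curve. The class $P-E_1$ is the pullback of a
$(-1)$-curve under the second blowup, so it is a $(-1)$-curve or it is
$\geq E_2$. If $m=0$, the same holds for $Q-E_1$. If $m>0$, then
$Q-E_1\geq P-E_1$.
\end{proof}

\subsection{Finding a $(-1)$-Curve}

Let $\Ts$ be a toric system on a surface $X$ of rank $3$ or $4$, and put
$Y=\tv(\Ts)$. Choose a birational morphism $Y\to\F_{2k}$ with $k\geq0$
\emph{as small as possible}, and let $(F,G,R_1,R_2)$ be the attached basis. We
identify $\Pic(Y)$ with $\Pic(X)$ by \eqref{eq:iso}. \emph{The order $\leq$
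always refers to effectivity on $X$.} In particular, Lemma~\ref{lem:list} for $X$
gives $0\leq R_i\leq F$.

Negative curves on a toric surface are invariant, so $Y\to\F_{2k}$ is a composite
of toric blowups. Therefore $\Ts$ arises from
\[
(F,\ G+kF,\ F,\ G-kF)
\]
by inserting first $R_1$ and then $R_2$, each being subtracted from its two
neighbors.

\begin{prop}\label{prop:three}
If $X$ has rank $3$, then some entry of $\Ts$ is a $(-1)$-curve on $X$.
\end{prop}

\begin{proof}
The entry $R_1$ is the middle vertex of the chain of $(-1)$-classes. So is the
exceptional curve of a morphism $X\to\F_{2m}$.
\end{proof}

\begin{prop}\label{prop:four}
Let $X$ have rank $4$. Assume that no entry of $\Ts$, and no sum of two
consecutive entries, is $\leq0$. Then some entry of $\Ts$ is a $(-1)$-curve
on $X$.
\end{prop}

\begin{proof}
Up to rotation and reflection, the insertion of $R_1$ yields
\[
\Bs=(R_1,\ F-R_1,\ G-lF,\ F,\ G+lF-R_1),\qquad l=\pm k.
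\]
Each entry $D$ of $\Bs$ becomes $D$ or $D-R_2$ in $\Ts$. The assumption therefore
implies:
\begin{enumerate}
\item[(i)] no entry of $\Bs$ is $\leq0$;
\item[(ii)] an entry of $\Bs$ which is $\leq R_2$ stays unchanged in $\Ts$.
\end{enumerate}
If $R_1\leq R_2$, then (ii) shows that the second center of $Y\to\F_{2k}$ is not
on the first exceptional curve, and we interchange the two blowups. We may thus
assume $R_2^*=R_1\not\leq R_2$. Lemma~\ref{lem:triangle} gives a $(-1)$-curve $E$
on $X$ with
\[
E\leq R_2,\qquad E\in\{R_2,\ F-R_1,\ G-R_1\}.
\]
If $E=R_2$ we are done, and by (ii) we are also done if $E$ is an entry of $\Bs$.
This leaves $E=G-R_1$ with $l\neq0$, which we now exclude. In this situation
\[
G\leq R_1+R_2,\qquad R_1\leq F,\qquad R_2\leq F.
\]
If $l<0$ then $G+lF-R_1\leq0$, and if $l\geq2$ then $G-lF\leq0$. Both
contradict (i), so $l=k=1$ and
\[
\Bs=(R_1,\ F-R_1,\ G-F,\ F,\ G+F-R_1).
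\]
Inserting $R_2$ next to $G-F$ would produce the entry $G-F-R_2\leq0$. Inserting
it between $R_1$ and $F-R_1$ would produce two consecutive entries with sum
$G-R_1-R_2\leq0$. So $R_2$ is inserted next to the last entry. With
$T=F+G-R_1-R_2$, the system $\Ts$ is then
\[
(R_1,\ F-R_1,\ G-F,\ F-R_2,\ R_2,\ T)\quad\text{or}\quad
(R_1-R_2,\ F-R_1,\ G-F,\ F,\ T,\ R_2).
\]
In both cases, contracting first $F-R_1$ and then $F-R_2$ on $Y$ leaves the cycle
$(F,T,F,T)$. Since $F^2=T^2=0$, this is a morphism $Y\to\F_0$, contrary to the
minimality of $k$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:A}]
Let $\Ts$ be exceptional. By \eqref{eq:exc}, none of its segments is $\leq0$. By
Proposition~\ref{prop:three} or~\ref{prop:four}, one of its entries is a
$(-1)$-curve. By Lemma~\ref{lem:aug}, $\Ts$ is then an augmentation of an
exceptional toric system on a surface of rank one less. After at most two such
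steps we reach a rational surface of rank $2$, that is, a Hirzebruch surface. So
$\Ts$ is constructible. The converse and the statement on fullness follow from
Lemma~\ref{lem:aug}.
\end{proof}

\section{$\CC^*$-Surfaces and Homogeneous Deformations}\label{sec:cstar}

Here we recall the constructions to which Main Theorems~\ref{main:B}
and~\ref{main:C} refer, in the notation of \cite[Section 1]{HI13a}. For
$v\in\QQ$, let $\mu(v)\geq1$ be its denominator.

\subsection{Multidivisors}

A \emph{multidivisor} $\M$ assigns to each $P\in\PP^1$ a finite nonempty set
$\M_P\subset\QQ$ of \emph{vertices}, called a \emph{slice}. Almost all slices are
\emph{trivial}, that is, equal to $\{0\}$. There are also two markers
$\M_\pm\in\{\circ,\bullet\}$. We require $\sum_P\max\M_P>0$ if $\M_+=\circ$, and
$\sum_P\min\M_P<0$ if $\M_-=\circ$. We use the following dictionary
\cite{AHS08,PS11,LS13}.

\begin{enumerate}
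\item[(M1)] Every rational $\CC^*$-surface is the surface $X(\M)$ of a
multidivisor. It does not change if we apply an automorphism of $\PP^1$, or
translate two slices by opposite integers.
\item[(M2)] $X(\M)$ is smooth if and only if consecutive vertices $v<v'$ of each
slice satisfy $v'-v=1/(\mu(v)\mu(v'))$, and the following condition and its
mirror image for $\M_-$ hold. If $\M_+=\bullet$, all $\max\M_P$ are integers. If
$\M_+=\circ$, at most two are not, and $\sum_P\max\M_P=1/\prod_P\mu(\max\M_P)$.
\item[(M3)] If all slices except $\M_P,\M_Q$ are trivial, then $X(\M)$ is toric.
Its rays pass through $(v,1)$ for $v\in\M_P$, through $(w,-1)$ for $w\in\M_Q$,
and through $(\pm1,0)$ if $\M_\pm=\bullet$.
\item[(M4)] The invariant prime divisors are $D_{P,v}$ for $v\in\M_P$, and
$D_\pm$ if $\M_\pm=\bullet$. Contracting such a curve of square $-1$ deletes its
vertex, or changes its marker to $\circ$. If $\M_P=\{v\}$, then
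$D_{P,v}^2\geq0$. If $v$ has two neighbors $v',v''$ in $\M_P$, then
$-\mu(v)D_{P,v}^2=\mu(v')+\mu(v'')$.
\end{enumerate}

\subsection{Degeneration Diagrams}

Let $X(\M)$ be smooth and $s\in\PP^1\setminus\{0,\infty\}$. Draw $\M_0$ and
$\M_s$ on parallel lines. A \emph{degeneration diagram} is a connected graph
$\Gamma$ on $\M_0\sqcup\M_s$ whose edges are noncrossing segments between the two
lines, and whose vertices of valency at least two are integers. Define
$\M^{(0)}$ by making the slice at $s$ trivial and replacing the slice at $0$ by
$\{v+w\mid vw\text{ an edge of }\Gamma\}$.

Ilten and Vollmert \cite[Theorem 4.4]{IV12} construct from $\Gamma$ a flat family
$\pi$ with smooth fibers $\cX_s=X(\M)$ and $\cX_0=X(\M^{(0)})$. It is called a
\emph{homogeneous deformation} of $\cX_0$, or a \emph{homogeneous degeneration}
of $\cX_s$. By \cite{HI13b}, invariant divisors on $\cX_s$ extend over the
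family, and restriction to $\cX_0$ gives a linear map $\pim$. It fixes the
symbols $D_\pm$ and $D_{P,v}$ for $P\neq0,s$, while
\begin{equation}\label{eq:pi}
\pim(D_{P,v})=\sum_{w\text{ joined to }v}\frac{\mu(v+w)}{\mu(v)}\,D_{0,v+w}
\qquad(P=0,s).
\end{equation}
The induced map $\bpim\colon\Pic(\cX_s)\to\Pic(\cX_0)$ is an isometry preserving
the canonical class. By semicontinuity, it does not decrease the dimensions of
cohomology groups.

\section{Toric Systems under Degeneration}\label{sec:deg}

We first connect all $\CC^*$-surfaces of a given rank by means of a single kind
of diagram, and then turn to compatibility.

\subsection{Connectedness}

Call two surfaces \emph{connected} if a chain of homogeneous deformations and
degenerations joins them. As in \cite{HI13a}, a toric surface in the chain may be
used with different one-parameter subgroups of its torus.

Suppose that $a=\min\M_P$ and $b=\max\M_Q$ are integers, where $P\neq Q$. Move
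$P,Q$ to $0,s$, and join $a$ to all of $\M_Q$ and $b$ to all of $\M_P$. This is a
degeneration diagram. It \emph{merges} the two slices into
$(\M_Q+a)\cup(\M_P+b)$. The next two lemmas, and the use of this diagram in them,
come from \cite[Section 2.3]{HI13a}; the width estimate below replaces a longer
computation there.

\begin{lemma}\label{lem:totoric}
Every rational $\CC^*$-surface is connected to a toric surface.
\end{lemma}

\begin{proof}
Merge nontrivial slices as long as possible, and absorb slices consisting of a
single integer by (M1). Suppose that at least three nontrivial slices remain. By
(M2), all but at most two of them have an integral minimum, and likewise for the
maximum. As no merge is possible, there are exactly three. One has two integral
ends, and hence width at least $1$. The other two have no integral end. Now (M2)
gives $\M_+=\M_-=\circ$ and
\[
1\leq\sum_P\max\M_P-\sum_P\min\M_P\leq\tfrac14+\tfrac14,
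\]
which is absurd. So at most two nontrivial slices remain, and (M3) applies.
\end{proof}

\begin{lemma}\label{lem:slide}
The blowups of a toric surface $Z$ at any two torus fixed points $p$ and $q$ are
connected to each other.
\end{lemma}

\begin{proof}
Going around the boundary cycle, we may assume that $p\neq q$ lie on one
invariant curve. Choose coordinates in which its ray is $(1,0)$. The neighboring
rays are $(a,1)$ and $(b,-1)$ for integers $a,b$. Then $Z=X(\M)$ as in (M3), with
$\M_+=\bullet$, $\max\M_P=a$ and $\max\M_Q=b$. Add a third slice $\{0,1\}$; the
resulting surface is smooth by (M2). Merging the new slice with $\M_P$ gives the
fan of $Z$ with the extra ray $(a+1,1)$. Merging it with $\M_Q$ gives instead the
extra ray $(b+1,-1)$. These are the two blowups.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:B}]
Call two toric surfaces \emph{adjacent} if they are the blowups of one toric
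surface $Z$ at fixed points $p\neq q$. Adjacent surfaces have a common toric
one-point blowup, namely the blowup of $Z$ at both points. The surfaces $\F_r$
and $\F_{r+1}$ also have one.

We claim that any two toric surfaces $Y,Y'$ of rank $\rho\geq3$ are linked by a
chain of adjacent ones. They are blowups of toric surfaces $Z,Z'$ of rank
$\rho-1$. There is a chain $Z=Z_0,\ldots,Z_m=Z'$ in which $Z_{i-1}$ and $Z_i$
have a common toric one-point blowup $Y_i$: use Hirzebruch surfaces if $\rho=3$,
and induction otherwise. Consecutive terms of $Y,Y_1,\ldots,Y_m,Y'$ are then
equal or adjacent, which proves the claim.

Lemmas~\ref{lem:totoric} and~\ref{lem:slide} now give the required chain. Each
step induces an isometry of Picard groups preserving the canonical class. It
therefore preserves toric systems and the numbers $A_i^2$, which determine
$\tv(\Ts)$.
\end{proof}

\subsection{Compatibility}

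Let $\pi$ be the homogeneous deformation given by a diagram $\Gamma$. Note that
all $(-1)$-curves on its fibers are invariant. The next lemma constructs the
\emph{blowdowns} of $\pi$, following \cite[Section 2.2]{HI13a}.

\begin{lemma}\label{lem:blowdown}
For every $(-1)$-curve $E_0\subset\cX_0$ there is a $(-1)$-curve
$E_s\subset\cX_s$ with $\pim(E_s)=E_0$. Removing $E_s$ from the diagram defines a
homogeneous deformation $\tau$ whose fibers $\cX_s',\cX_0'$ are the contractions
of $E_s,E_0$. Moreover, $\bar\tau^\circ$ is the restriction of $\bpim$ to
$\Pic(\cX_s')=E_s^\perp$.
\end{lemma}

\begin{proof}
By (M4), $E_0$ does not come from a slice with only one vertex. If it is $D_\pm$,
or $D_{P,v}$ with $P\neq0,s$, let $E_s$ be the curve with the same name.
Otherwise $E_0=D_{0,v+w}$ for an edge $vw$, and $\Gamma$ has further edges.
Suppose that neither $v$ nor $w$ is a leaf. Then $v+w$ is an integer, and it has
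neighbors on both sides because edges do not cross. This gives $E_0^2\leq-2$ by
(M4), a contradiction. So one end of the edge is a leaf and the other is an
integer. Let $E_s$ be the curve of the leaf; then $\pim(E_s)=E_0$ by
\eqref{eq:pi}.

In all cases $E_s$ is a prime divisor with $E_s^2=K.E_s=-1$, hence a
$(-1)$-curve. Changing its marker, or deleting its vertex together with the edge
there if any, leaves a degeneration diagram. By (M4) this diagram has the stated
fibers. Pushforward to $\cX_s'$ or $\cX_0'$ forgets the coefficient of $E_s$ or
$E_0$, so by \eqref{eq:pi} it intertwines $\pim$ and $\tau^\circ$. On $E_s^\perp$
and $E_0^\perp$ pushforward is inverse to pullback, which gives the last claim.
\end{proof}

\begin{definition}[{\cite[Section 4.3]{HI13a}}]
A toric system $\Ts$ on $\cX_s$ is \emph{compatible} with $\pi$ in the following
two cases: $\cX_s$ is a Hirzebruch surface and $\bpim(\Ts)$ is exceptional; or,
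for some blowdown $\tau$ of $\pi$, the system $\Ts$ is an augmentation of a toric
system on $\cX_s'$ compatible with $\tau$.
\end{definition}

In \cite{HI13a} the systems in this definition are also required to be
constructible. This is automatic by induction, since in the first case $\Ts$ is
exceptional by semicontinuity.

\begin{proof}[Proof of Main Theorem~\ref{main:C}]
We use induction on the Picard rank. In rank $2$ the equivalence is the
definition. In higher rank, $\bpim(\Ts)$ is constructible if and only if
$\bpim(\Ts)=\Aug_i\Bs$ for some $i$ and some constructible system $\Bs$ on the
contraction of a $(-1)$-curve of $\cX_0$. Let $\tau$ be the corresponding
blowdown. By Lemma~\ref{lem:blowdown}, this equation is equivalent to
$\Ts=\Aug_i\Ts'$ with $\Ts'=(\bar\tau^\circ)^{-1}(\Bs)$. By induction, $\Bs$ is
constructible if and only if $\Ts'$ is compatible with $\tau$. This proves the
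equivalence, and Lemma~\ref{lem:aug} gives the final assertion.
\end{proof}

\begin{thebibliography}{EXZ21}

\bibitem[AHS08]{AHS08} K.~Altmann, J.~Hausen and H.~S\"u\ss,
\emph{Gluing affine torus actions via divisorial fans},
Transform. Groups \textbf{13} (2008), 215--242.

\bibitem[EL16]{EL16} A.~Elagin and V.~Lunts,
\emph{On full exceptional collections of line bundles on del Pezzo surfaces},
Mosc. Math. J. \textbf{16} (2016); arXiv:1505.06477.

\bibitem[EXZ17]{EXZ17} A.~Elagin, J.~Xu and S.~Zhang,
\emph{On exceptional collections of line bundles on weak del Pezzo surfaces},
arXiv:1710.03972.

\bibitem[EXZ21]{EXZ21} A.~Elagin, J.~Xu and S.~Zhang,
\emph{On cyclic strong exceptional collections of line bundles on surfaces},
Eur. J. Math. \textbf{7} (2021); arXiv:2007.02140.

\bibitem[HI13a]{HI13a} A.~Hochenegger and N.~O.~Ilten,
\emph{Exceptional sequences on rational $\CC^*$-surfaces},
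Manuscripta Math. \textbf{142} (2013), 1--34; arXiv:1106.4743.

\bibitem[HI13b]{HI13b} A.~Hochenegger and N.~O.~Ilten,
\emph{Families of invariant divisors on rational complexity-one $T$-varieties},
J. Algebra \textbf{392} (2013), 52--68; arXiv:0906.4292.

\bibitem[Hoc11]{Hoc11} A.~Hochenegger,
Doctoral thesis, Freie Universit\"at Berlin, 2011; doi:10.17169/refubium-5723.

\bibitem[HP11]{HP11} L.~Hille and M.~Perling,
\emph{Exceptional sequences of invertible sheaves on rational surfaces},
Compos. Math. \textbf{147} (2011), 1230--1280; arXiv:0810.1936.

\bibitem[IV12]{IV12} N.~O.~Ilten and R.~Vollmert,
\emph{Deformations of rational $T$-varieties},
J. Algebraic Geom. \textbf{21} (2012), 531--562.

\bibitem[LS13]{LS13} A.~Liendo and H.~S\"u\ss,
\emph{Normal singularities with torus actions},
Tohoku Math. J. \textbf{65} (2013), 105--130.

\bibitem[Orl92]{Orl92} D.~Orlov,
\emph{Projective bundles, monoidal transformations, and derived categories of
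coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[PS11]{PS11} L.~Petersen and H.~S\"u\ss,
\emph{Torus invariant divisors}, Israel J. Math. \textbf{182} (2011), 481--504.

\end{thebibliography}

\end{document}
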